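\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}

\title{\bf Uniqueness and nondegeneracy for critical nonlocal equations with the $p$-Laplacian or a Hardy potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the positive finite energy solutions of
$$
-\Delta_pu=(I_\mu*u^{q})u^{q-1}\quad\text{in }\R^N,\qquad q=\frac{p(2N-\mu)}{2(N-p)},
$$
for all $N\ge3$, $1<p<N$ and $0<\mu<N$ with $q>1$. There is exactly one solution up to translations and dilations, and it is nondegenerate. For $p=2$ we prove the corresponding results with a Hardy potential, again for every $0<\mu<N$. The proof combines a comparison principle for the logarithmic derivative of the radial flux with a Pohozaev identity. It uses neither an explicit solution nor asymptotics at infinity.
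\end{abstract}

\section{Introduction}

This paper concerns the positive solutions of the critical equation
\begin{equation}\label{eq}
-\Delta_pu-\frac{\kappa}{|x|^p}u^{p-1}=(I_\mu*u^{q})u^{q-1},\quad x\in\R^N,\qquad q=\frac{p(2N-\mu)}{2(N-p)}.
\end{equation}
Here $N\ge3$, $1<p<N$, $0<\mu<N$, $0\le\kappa<(\frac{N-p}p)^p$, and $I_\mu(x)=c_{N,\mu}|x|^{-\mu}$ is the Riesz potential. The value of $c_{N,\mu}>0$ plays no role. Equation \eqref{eq} is a scale invariant relative of the Choquard equation $-\Delta u+u=(I_\mu*u^s)u^{s-1}$. The uniqueness theory of the latter began with Lieb \cite{Lieb} and was recently extended to general Riesz potentials in \cite{FLZ,XZZ}.

The exponent $q$ is dictated by the Hardy--Littlewood--Sobolev (HLS) inequality \cite{LL}. Put $p^*=\frac{Np}{N-p}$ and $p'=\frac p{p-1}$, so that $p^*/q=\frac{2N}{2N-\mu}$ and $2q>p^*>p$.

\begin{Prop}
There is $C=C(N,\mu)$ such that $\|I_\mu*f\|_{2N/\mu}\le C\|f\|_{2N/(2N-\mu)}$ for all $f\in L^{2N/(2N-\mu)}(\R^N)$.
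\end{Prop}

For the local equation $-\Delta_pu=u^{p^*-1}$, Guedda and V\'eron \cite{GV} determined the radial solutions. The positive finite energy solutions were classified in \cite{DMMS,Ve,Sc}, and Pistoia and Vaira \cite{PV} proved their nondegeneracy.

For $p=2$ and $\kappa=0$, equation \eqref{eq} is conformally invariant. Du and Yang \cite{DY} showed that for $\mu\le4$ its positive solutions are the Aubin--Talenti functions; see also \cite{GHPS}. They also proved nondegeneracy for $N=3,4$ and $\mu$ close to $N$. Giacomoni, Wei and Yang \cite{GWY} treated small $\mu$. Li, Liu, Tang and Xu \cite{LLTX} then determined the bounded decaying solutions of the linearized equation for all $0<\mu<N$.

When $p\ne2$ or $\kappa>0$, full conformal invariance is lost and no formula for the solution is known. The radial equation is still nonlocal, so it cannot be treated as an initial value problem. For the $p$-Laplacian, Dai, Li and Liu \cite{DLL} proved radial symmetry and sharp asymptotics when $\mu=2p$. Cao, Dai and Li \cite{CDL} allowed weights and a Hardy potential, and Le \cite{Le} went beyond $\mu=2p$. As noted in \cite{CDL}, a classification also requires the uniqueness of radial solutions, which to our knowledge has remained open. For $p=2$ and $\kappa>0$, Guo and Tang \cite{GT} proved symmetry when $\mu<4$. Gu and Yang \cite{GY} recently obtained uniqueness and nondegeneracy for the Newton kernel $\mu=N-2$, where the radial problem is a system of two ordinary differential equations.

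Let $D^{1,p}=\{u\in L^{p^*}(\R^N):\nabla u\in L^p\}$, $D(f,g)=\int(I_\mu*f)g\,dx$ and $\cD(u)=D(|u|^q,|u|^q)$. Su and Chen \cite{SC} proved that, for all the parameters above, the best constant
\begin{equation}\label{best}
\inf_{u\in D^{1,p}\setminus\{0\}}\cD(u)^{-\frac p{2q}}\int_{\R^N}\Big(|\nabla u|^p-\kappa\frac{|u|^p}{|x|^p}\Big)dx
\end{equation}
is attained by a nonnegative function. If $q>1$, then $\cD$ is of class $C^1$ on $L^{p^*}$, and a multiple of this function solves \eqref{eq}. By a \emph{solution} we always mean a nonnegative, nonzero weak solution in $D^{1,p}$. We consider two cases:
\begin{itemize}
\item[(A)] $\kappa=0$, $1<p<N$ and $q>1$;
\item[(B)] $p=2$ and $0<\kappa<(N-2)^2/4$.
\end{itemize}
The condition $q>1$ holds for every $\mu$ when $p\ge\frac{2N}{N+2}$, and in particular in case (B).

\begin{thm}\label{T1}
Let $N\ge3$ and $0<\mu<N$, and assume {\rm(A)} or {\rm(B)}. There is a positive, radial, strictly decreasing function $U$ such that the solutions of \eqref{eq} are exactly
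$$
U_{t,x_0}(x)=t^{\frac{N-p}p}U(t(x-x_0)),\qquad t>0,
$$
with $x_0\in\R^N$ in case {\rm(A)} and $x_0=0$ in case {\rm(B)}. The minimizers of \eqref{best} are the nonzero multiples of these functions.
\end{thm}

To linearize at $U$, put $\mathbb A=|\nabla U|^{p-2}\big(\mathrm{Id}+(p-2)\frac{x\otimes x}{|x|^2}\big)$ and
\begin{align*}
\cA(\phi,\psi)&=\int\big(\mathbb A\nabla\phi\cdot\nabla\psi-\kappa|x|^{-2}\phi\psi\big)dx,\\
\cB(\phi,\psi)&=(q-1)\int(I_\mu*U^q)U^{q-2}\phi\psi\,dx+qD(U^{q-1}\phi,U^{q-1}\psi).
\end{align*}
The energy space $\cH$ is the completion, in the norm $(\int|\nabla U|^{p-2}|\nabla\phi|^2)^{1/2}$, of the $C^1_c$ functions that are constant near the origin; compare \cite{PV,FZ}. For $p=2$ it is $D^{1,2}$.

\begin{thm}\label{T2}
Under the same assumptions, let $Z=\frac{N-p}pU+x\cdot\nabla U$. The space of $\phi\in\cH$ that solve the linearized equation
\begin{equation}\label{lin}
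\cA(\phi,\psi)=\cB(\phi,\psi)\quad\text{for all }\psi\in\cH
\end{equation}
is spanned by $Z,\partial_1U,\dots,\partial_NU$ in case {\rm(A)}, and by $Z$ in case {\rm(B)}. The form $\cA-\cB$ has Morse index one.
\end{thm}

\begin{Rem}
Case {\rm(A)} extends the finite energy classification and the nondegeneracy in \cite{DY,GHPS,LLTX} from $p=2$ to $1<p<N$. Case {\rm(B)} extends the uniqueness and nondegeneracy theorem of \cite{GY} from $\mu=N-2$ to all $\mu$. We do not treat $q\le1$, or $\kappa>0$ with $p\neq2$. We also assume finite energy, which \cite{DY} avoids in the conformal case by the Kelvin transform.
\end{Rem}

The main new step is radial uniqueness. We write the radial equation as a fixed point problem for the logarithmic derivative $m$ of the flux, and show that the underlying map is strictly order preserving. The minimum of two fixed points is then a supersolution. A Pohozaev identity forces it to be a fixed point, so two different fixed points can never meet. Since a dilation always makes them meet, uniqueness follows.

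Several tools come from earlier work. Total positivity \cite{Ka} of the radial Riesz kernel, for $\mu\le N-2$, is used for other uniqueness problems in \cite{XZZ,Lu}. Fan, Li and Zhang \cite{FLZ} reach all $\mu$ in the Choquard equation through formula \eqref{ball} for the interaction of two balls, which we use as well. Monotone cones and the splitting of a derivative by its sign appear in the spectral arguments of \cite{XZZ} and \cite{FLZ}, respectively. Logarithmic derivatives are compared in \cite{GY}.

Section 2 proves radial symmetry, Section 3 proves Theorem \ref{T1}, and Section 4 proves Theorem \ref{T2}.

\section{Symmetry}

Symmetry is known in the ranges covered by \cite{DLL,CDL,Le,GT,GY}. We give proofs that cover all our parameters. Set
$$
\gamma=0\ \text{ in case (A)},\qquad\gamma=\tfrac{N-2}2-\sqrt{\big(\tfrac{N-2}2\big)^2-\kappa}\ \text{ in case (B)},\qquad\alpha=q\gamma.
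$$
Then $\gamma p^*<N$ and $\alpha<N$. In case (B), Hardy's inequality and integration by parts show that
\begin{equation}\label{gs}
\cA(\phi,\psi)=\int\big(\nabla\phi\cdot\nabla\psi-\kappa|x|^{-2}\phi\psi\big)=\int|x|^{-2\gamma}\nabla(|x|^\gamma\phi)\cdot\nabla(|x|^\gamma\psi)
\end{equation}
is an equivalent scalar product on $D^{1,2}$. Throughout this section $u$ is a solution, $v=|x|^\gamma u$ and $w=I_\mu*u^q$.

\begin{lem}\label{reg}
The function $v$ is bounded. Away from the origin, $w$ is continuous and $u$ is $C^1$. In case {\rm(A)}, $u\in C^1(\R^N)$, $\nabla u$ is bounded, and $u\to0$ at infinity.
\end{lem}

\begin{proof}
For $h>0$ let $w_h=I_\mu*(u^q\one_{\{v\le h\}})$. Treating $|y|\ge|x|/2$ and $|y|<|x|/2$ separately gives $\int_{B_\rho(x)}|x-y|^{-\mu}|y|^{-\alpha}dy\le C|x|^{-\alpha}\rho^{N-\mu}$. With H\"older's inequality outside $B_\rho(x)$, we get
$$
w_h(x)\le C(h|x|^{-\gamma})^q\rho^{N-\mu}+C\|u\|_{p^*}^q\rho^{-\mu/2}.
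$$
The choice $\rho=(h|x|^{-\gamma})^{-p^*/N}$ yields $w_h\le C(h|x|^{-\gamma})^{p^*-q}$. Hence $w_h\le Cu^{p^*-q}$ on $\{v>h\}$, with $C$ independent of $h$.

Let $\xi=|x|^{-\gamma}(v-h)_+\in D^{1,p}$, $Y(h)=\|\xi\|_{p^*}$ and $X=\|u\one_{\{v>h\}}\|_{p^*}$. Test \eqref{eq} with $\xi$, using \eqref{gs} in case (B), and apply the HLS inequality to $w-w_h$. This gives
$$
Y(h)^p\le C(X^{p^*-1}+X^{2q-1})Y(h)\le CX^{p^*-1}Y(h).
$$
For $k<h$ we have $X\le\frac h{h-k}Y(k)$. So $Y_j=Y((2-2^{-j})k)$ satisfies $Y_{j+1}\le C(2^jY_j)^\theta$, where $\theta=\frac{p^*-1}{p-1}>1$ and $C$ is independent of $k$. Since $Y(k)\to0$ as $k\to\infty$, for large $k$ we get $Y_j\to0$. Thus $v\le2k$.

Now $u^q\in L^{p^*/q}$ is locally bounded away from $0$, so $w$ is continuous there. In case (B) linear regularity theory applies. In case (A), both $u$ and $\Delta_pu$ are bounded. The interior estimates of \cite{DB,To} then bound $\nabla u$ in a H\"older norm, uniformly on unit balls. Finally, a Lipschitz function in $L^{p^*}$ tends to zero at infinity.
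\end{proof}

In case (A) we use a bounded speed variant of Brock's continuous Steiner symmetrization \cite{Br}. The idea of exploiting the first order gain of the interaction is due to Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. That a property like \eqref{smooth} below implies a gradient inequality is also a known principle; see \cite{BGGK}.

Call $A\subset\R$ \emph{simple} if it is a finite union of nondegenerate compact intervals. Move each component rigidly so that its centre obeys $\dot c=-\tanh c$. When components touch, merge them and continue. Let $A^\tau$ be the set at time $\tau>0$. Then $|A^\tau|=|A|$, and for simple $A,B$ and $\rho\ge0$,
\begin{equation}\label{smooth}
A+[-\rho,\rho]\subset B\quad\Longrightarrow\quad A^\tau+[-\rho,\rho]\subset B^\tau.
\end{equation}
Indeed, for components with centres $c,c'$ and half-lengths $l,l'$, the inclusion reads $|c-c'|\le l'-l-\rho$. The distance $|c-c'|$ does not increase between the finitely many merging times, and the argument restarts at each of them.

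Write $x=(x_1,x')$ and $A(x',s)=\{x_1:u(x_1,x')\ge s\}$. Call $(x',s)$ \emph{regular} if $s>0$ is a regular value of $u(\cdot,x')$; then $A(x',s)$ is simple. By Sard's theorem in one variable, for each $x'$ this holds for almost every $s$. Define, with $\sup\emptyset=0$,
$$
u^\tau(x)=\sup\{s:(x',s)\text{ is regular and }x_1\in A(x',s)^\tau\}.
$$
For regular $(x',s)$, \eqref{smooth} with $\rho=0$ gives
\begin{equation}\label{levels}
\{u^\tau(\cdot,x')>s\}\subset A(x',s)^\tau\subset\{u^\tau(\cdot,x')\ge s\}.
\end{equation}

\begin{lem}\label{css}
In case {\rm(A)}, $\|u^\tau-u\|_{p^*}\le C\tau$ and $\|\nabla u^\tau\|_p\le\|\nabla u\|_p$.
\end{lem}

\begin{proof}
Let $L=\|\nabla u\|_\infty$. If $s'<s-L|x-y|$ and $\rho=|x_1-y_1|$, then $A(x',s)+[-\rho,\rho]\subset A(y',s')$. By \eqref{smooth}, $u^\tau$ is therefore $L$-Lipschitz. By \eqref{levels} it is equimeasurable with $u$.

All speeds are less than one. So $A^\tau\subset A+[-\tau,\tau]$, and $x_1\in A^\tau$ whenever $[x_1-\tau,x_1+\tau]\subset A$. It follows that $|u^\tau(x)-u(x)|\le\int_{-\tau}^\tau|\partial_1u(x_1+h,x')|\,dh$. Since $\nabla u\in L^p\cap L^\infty\subset L^{p^*}$, the first claim holds.

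For an $L$-Lipschitz function $g$, let
$$
H_\varepsilon g(x)=\sup_y\{g(y)-c_\varepsilon(|x-y|)\},\qquad c_\varepsilon(r)=\tfrac{\varepsilon}{p'}(r/\varepsilon)^{p'}.
$$
The quotient $(H_\varepsilon g-g)/\varepsilon$ lies in $[0,L^p/p]$. As $\varepsilon\to0$ it tends to $|\nabla g|^p/p$ wherever $g$ is differentiable. We claim that
\begin{equation}\label{HL}
|\{H_\varepsilon u^\tau>s\}|\le|\{H_\varepsilon u>s\}|\qquad(s>0).
\end{equation}
Fix $x'$ and a compact set $K\subset\{H_\varepsilon u^\tau(\cdot,x')>s\}$. It is covered by finitely many open sets $A(y_j',s_j)^\tau+(-\rho_j,\rho_j)$, where $(y_j',s_j)$ is regular and $s_j-c_\varepsilon\big((\rho_j^2+|x'-y_j'|^2)^{1/2}\big)>s$. The simple set $B=\bigcup_j(A(y_j',s_j)+[-\rho_j,\rho_j])$ lies in $\{H_\varepsilon u(\cdot,x')>s\}$. By \eqref{smooth}, $K\subset B^\tau$, so $|K|\le|B|$. This proves \eqref{HL}.

Let $\chi\in C^1$ be nondecreasing and vanish near $0$. By \eqref{HL} and equimeasurability,
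$$
\int\big(\chi(H_\varepsilon u^\tau)-\chi(u^\tau)\big)\le\int\big(\chi(H_\varepsilon u)-\chi(u)\big).
$$
For small $\varepsilon$ the integrands are supported in a fixed compact set. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ gives $\int\chi'(u^\tau)|\nabla u^\tau|^p\le\int\chi'(u)|\nabla u|^p$. Now let $\chi'$ increase to $\one_{(0,\infty)}$.
\end{proof}

\begin{lem}\label{symA}
In case {\rm(A)}, $u$ is radial about some point.
\end{lem}

\begin{proof}
By the equation, convexity and Lemma \ref{css},
$$
\cD'(u)(u^\tau-u)=2q\int|\nabla u|^{p-2}\nabla u\cdot\nabla(u^\tau-u)\le0.
$$
Since $\|u^\tau-u\|_{p^*}\le C\tau$, this gives $\cD(u^\tau)\le\cD(u)+o(\tau)$. On the other hand, \eqref{levels} gives
$$
\cD(u^\tau)=\int W(\tau)\,d(s^q)\,d(s'^q)\,dx'dy',\qquad W(\tau)=\int_{A(x',s)^\tau}\int_{A(y',s')^\tau}I_\mu(x-y)\,dy_1dx_1 .
$$
For $x'\ne y'$, the function $k=I_\mu(\cdot,x'-y')$ is smooth, even and strictly decreasing on $(0,\infty)$. A pair of components contributes $g(c-c')$ to $W$, where $g=k*\one_{[-l,l]}*\one_{[-l',l']}$ is even. Two applications of $(k*\one_{[-l,l]})'(h)=k(h+l)-k(h-l)$ show that $g'<0$ on $(0,\infty)$. Hence
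$$
\tfrac d{d\tau}g(c-c')=-g'(c-c')(\tanh c-\tanh c')\ge0,
$$
with equality only if $c=c'$. So $W$ is nondecreasing, and Fatou's lemma gives $W'(0^+)=0$ for almost every $(x',s,y',s')$.

By Fubini's theorem there is $c$ such that almost every nonempty $A(x',s)$ is an interval centred at $c$. Thus $u$ is symmetric about $\{x_1=c\}$. In the same way $u$ has a hyperplane of symmetry in every direction. All of them contain the barycentre of $(u-\frac12\max u)_+$, so $u$ is radial about that point.
\end{proof}

In case (B) we use moving planes, and handle $q<2$ as in \cite{FLZ}. By the strong maximum principle, $u>0$. Testing \eqref{eq} with $\phi^2/u$ for $\phi\in C_c^1(\R^N\setminus\{0\})$, and using density, gives
\begin{equation}\label{picone}
\int wu^{q-2}\phi^2\le\cA(\phi,\phi)\qquad(\phi\in D^{1,2}).
\end{equation}

\begin{lem}\label{symB}
In case {\rm(B)}, $u$ is radial about the origin.
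\end{lem}

\begin{proof}
For $\lambda>0$ let $\Sigma_\lambda=\{x_1>\lambda\}$, $x^\lambda=(2\lambda-x_1,x')$, $u_\lambda(x)=u(x^\lambda)$ and $w_\lambda(x)=w(x^\lambda)$. Put $\xi=(u-u_\lambda)_+\one_{\Sigma_\lambda}\in D^{1,2}$ and $\Omega_\lambda=\{\xi>0\}$. In $\Sigma_\lambda$ we have $|x^\lambda|<|x|$ and
$$
w-w_\lambda=\int_{\Sigma_\lambda}\big(I_\mu(x-y)-I_\mu(x^\lambda-y)\big)(u^q-u_\lambda^q)\,dy\le qI_\mu*(u^{q-1}\xi).
$$
Testing the equations for $u$ and $u_\lambda$ with $\xi$ gives
$$
\cA(\xi,\xi)\le qD(u^{q-1}\xi,u^{q-1}\xi)+\int\min(w,w_\lambda)(u^{q-1}-u_\lambda^{q-1})\xi .
$$
The first term on the right is at most $C\|u\|_{L^{2^*}(\Omega_\lambda)}^{2q-2}\cA(\xi,\xi)$. If $q\ge2$, the second is at most $C\|w\|_{L^{2N/\mu}(\Omega_\lambda)}\cA(\xi,\xi)$. If $q<2$, it is at most $(q-1)\int w_\lambda u_\lambda^{q-2}\xi^2\le(q-1)\cA(\xi,\xi)$, by the reflected form of \eqref{picone} and $|x^\lambda|<|x|$. So there is $\varepsilon>0$, independent of $\lambda$, such that $\xi=0$ whenever $\int_{\Omega_\lambda}(u^{2^*}+w^{2N/\mu})<\varepsilon$.

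The set of $\lambda>0$ with $\xi=0$ therefore contains all large $\lambda$, and it is closed in $(0,\infty)$. If it contains $\lambda_0$, then
$$
-\Delta(u_{\lambda_0}-u)\ge\kappa(|x^{\lambda_0}|^{-2}-|x|^{-2})u>0\quad\text{in }\Sigma_{\lambda_0}\setminus\{0^{\lambda_0}\},
$$
so $u<u_{\lambda_0}$ there. Then $\one_{\Omega_\lambda}\to0$ almost everywhere as $\lambda\to\lambda_0$, and the set is also open. Letting $\lambda\to0$ gives $u(x_1,x')\le u(-x_1,x')$ for $x_1>0$. The direction was arbitrary, so $u$ is radial.
\end{proof}

\section{Uniqueness}

We begin with an elementary comparison of logarithmic derivatives.

\begin{lem}\label{elem}
For $i=1,2$ let $\Phi_i,\omega_i\in C^1(0,\infty)$ be positive, with $\Phi_i(0^+)=0$, $\Phi_i'>0$ and $\omega_i'<0$, and let $T_i(r)=\int_0^r\omega_i\Phi_i'$ be finite. If $\Phi_2/\Phi_1$ is strictly increasing and $\omega_2/\omega_1$ is nondecreasing, then $T_2'/T_2>T_1'/T_1$ everywhere.
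\end{lem}

\begin{proof}
The function $G=\omega_2\Phi_2/(\omega_1\Phi_1)$ is strictly increasing, and $|\omega_2'|/\omega_2\le|\omega_1'|/\omega_1$. By Tonelli's theorem $T_i=\omega_i\Phi_i+\int_0^r|\omega_i'|\Phi_i$, so $T_2<GT_1$. Also $\Phi_2'/\Phi_2\ge\Phi_1'/\Phi_1$, so $T_2'\ge GT_1'>0$.
\end{proof}

Set $d=N-p\gamma$ and $a=\frac{d-p}p>0$. For $r,s>0$ define
$$
J(r,s)=|\mathbb S^{N-1}|^{-1}D\big(|x|^{-\alpha}\one_{B_r},|x|^{-\alpha}\one_{B_s}\big).
$$
This kernel is finite because $\gamma p^*<N$. It is symmetric and $C^1$, with positive partial derivatives. It is homogeneous of degree $2N-\mu-2\alpha=2qa$, so
\begin{equation}\label{euler}
r\partial_rJ+s\partial_sJ=2qaJ .
\end{equation}

\begin{lem}\label{TP}
If $r_1<r_2$ and $s_1<s_2$, then
\begin{equation}\label{det}
J(r_1,s_1)J(r_2,s_2)-J(r_1,s_2)J(r_2,s_1)>0.
\end{equation}
Consequently, if $f>0$ and $b$ is nondecreasing and nonconstant, then $\int J(r,s)b(s)f(s)ds\big/\int J(r,s)f(s)ds$ is strictly increasing in $r$, provided the integrals converge absolutely.
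\end{lem}

\begin{proof}
Let $J_0$ be the kernel with $\alpha$ replaced by $0$, and let $\sigma=\frac{N-\mu}2$. For some $c>0$,
\begin{equation}\label{ball}
J_0(r,s)=c\int_0^\infty z^{\frac\mu2-1}(r^2-z)_+^\sigma(s^2-z)_+^\sigma\,dz .
\end{equation}
To verify this, integrate both sides against $\xi\eta e^{-\xi r^2-\eta s^2}d(r^2)d(s^2)$, where $\xi,\eta>0$. The left side becomes a multiple of
$$
D(e^{-\xi|x|^2},e^{-\eta|x|^2})=C(\xi\eta)^{-\frac N2}(\xi^{-1}+\eta^{-1})^{-\frac\mu2}=C(\xi\eta)^{-\sigma}(\xi+\eta)^{-\frac\mu2},
$$
and so does the right side. Uniqueness of the Laplace transform gives \eqref{ball}.

For $z_1<z_2$, the determinant $\det[(r_i^2-z_j)_+^\sigma]$ is nonnegative, and it is positive if $z_2<r_1^2$. Therefore
$$
\det[J_0(r_i,s_j)]=c^2\iint_{0<z_1<z_2}(z_1z_2)^{\frac\mu2-1}\det[(r_i^2-z_j)_+^\sigma]\det[(s_i^2-z_j)_+^\sigma]\,dz_1dz_2>0.
$$
If $\alpha>0$, apply Lemma \ref{elem} with $\omega_i=r^{-\alpha}$ and $\Phi_i=J_0(\cdot,s_i)$. This gives \eqref{det} for the kernel $D(|x|^{-\alpha}\one_{B_r},\one_{B_s})$. A second application, in the variable $s$, gives \eqref{det} for $J$. For the last assertion, multiply \eqref{det} by $(b(s_2)-b(s_1))f(s_1)f(s_2)$ and integrate over $s_1<s_2$.
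\end{proof}

Let $\cC$ be the set of $v\in C^2(0,\infty)$ with $v'<0$, $v(\infty)=0$ and $\int_0^\infty r^{d-1}|v'|^pdr<\infty$. For $v\in\cC$, the one-dimensional Hardy inequality gives $|x|^{-\gamma}v(|x|)\in D^{1,p}$. Hence $w_v=I_\mu*(|x|^{-\alpha}v^q)$ lies in $L^{2N/\mu}$ and is continuous away from $0$. Put $dF_v=|(v^q)'|\,ds$ and
$$
\Phi_v(r)=\int_0^rs^{N-1-\alpha}w_v\,ds=\int_0^\infty J(r,s)\,dF_v(s).
$$
The second equality, and also $\Phi_v'=\int\partial_rJ\,dF_v$, follow from $v^q=\int\one_{B_s}dF_v(s)$. Define
$$
M_v=r^{d-1}|v'|^{p-1},\qquad T_v=\int_0^rv^{q-1}\Phi_v'\,ds,\qquad m_v=\frac{rM_v'}{M_v},\qquad n_v=\frac{rT_v'}{T_v}.
$$
Here $T_v$ is finite because $\int_0^\infty v^q\Phi_v'=|\mathbb S^{N-1}|^{-1}\cD(|x|^{-\gamma}v)<\infty$. The energy density $E_v=r^d|v'|^p$ satisfies
\begin{equation}\label{E}
\int_0^\infty E_v\frac{dr}r<\infty,\qquad \frac{rE_v'}{E_v}=p'(m_v-a).
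\end{equation}

\begin{lem}\label{profile}
Let $u$ be a radial solution and $v=r^\gamma u$. Then $v\in\cC$, $M_v=T_v$, and
\begin{equation}\label{mb}
qa\big(v(r)/v(0^+)\big)^{2q-1}\le m_v(r)\le2qa .
\end{equation}
Moreover, $m_v$ takes the value $a$.
\end{lem}

\begin{proof}
The equation reads $-(r^{d-1}|v'|^{p-2}v')'=r^{N-1-\alpha}wv^{q-1}$. By Lemma \ref{reg}, the right side is continuous and integrable at $0$. So $r^{d-1}|v'|^{p-2}v'$ has a limit at $0$, which vanishes because $v$ is bounded and $d>p$. Thus $v$ is nonincreasing, $v(0^+)>0$, and then $v'<0$. Also $v(\infty)=0$, since $u\in L^{p^*}$ and $\gamma p^*<N$. The energy of $v$ is finite, by \eqref{gs} in case (B). Hence $v\in\cC$ and $M_v=T_v$.

By \eqref{euler}, $r\Phi_v'\le2qa\Phi_v$. By \eqref{det}, $r\partial_rJ/J$ is nondecreasing in $s$, and it equals $qa$ at $s=r$. Since $J$ increases in $s$,
$$
r\Phi_v'\ge qa\int_r^\infty J(r,s)\,dF_v(s)\ge qa\big(v(r)/v(0^+)\big)^q\Phi_v.
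$$
Together with $v^{q-1}\Phi_v\le T_v\le v(0^+)^{q-1}\Phi_v$, these bounds give \eqref{mb}. In particular $m_v>a$ near $0$. By \eqref{E}, $m_v>a$ cannot hold everywhere.
\end{proof}

The next two lemmas hold for arbitrary elements of $\cC$, whether or not they solve the equation.

\begin{lem}\label{comp}
Let $v_1,v_2\in\cC$ with $m_{v_1}\le m_{v_2}$. Either $v_2/v_1$ is constant, in which case $n_{v_1}=n_{v_2}$, or $n_{v_1}<n_{v_2}$ everywhere.
\end{lem}

\begin{proof}
The hypothesis says that $v_2'/v_1'$ is nondecreasing. If it is constant, so is $v_2/v_1$. Suppose it is not. The value of $v_2/v_1$ at $r$ is the mean of $v_2'/v_1'$ over $(r,\infty)$ with weight $|v_1'|$, so $v_2/v_1$ is nondecreasing. Hence
$$
(v_2^q)'/(v_1^q)'=(v_2/v_1)^{q-1}\,v_2'/v_1'
$$
is nondecreasing and nonconstant. By Lemma \ref{TP}, $\Phi_{v_2}/\Phi_{v_1}$ is strictly increasing. Now apply Lemma \ref{elem} with $\omega_i=v_i^{q-1}$.
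\end{proof}

\begin{lem}\label{poho}
If $v\in\cC$ and $n_v\le m_v$, then $n_v=m_v$.
\end{lem}

\begin{proof}
We drop the subscript. Tonelli's theorem, the symmetry of $J$ and \eqref{euler} give
$$
\int_0^\infty T|v'|\,dr=\iint J\,dF\,dF<\infty,\qquad\int_0^\infty rT'|v'|\,dr=\frac1q\iint r\partial_rJ\,dF\,dF=a\iint J\,dF\,dF.
$$
So $(rT'-aT)|v'|$ is integrable, with integral zero. Let $R=T/M$; by hypothesis $R'\le0$. Using $E=rM|v'|$ and \eqref{E}, we find
$$
(rT'-aT)|v'|=R'E+\frac1{p'}RE'=\frac1pR'E+\frac1{p'}(RE)'.
$$
The function $RE=rT|v'|$ is integrable against $dr/r$. It therefore tends to zero along some sequences $r_j\to0$ and $s_j\to\infty$. Integrating over $(r_j,s_j)$ and passing to the limit gives $\int_0^\infty R'E\,dr=0$. Thus $R$ is constant.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
A solution exists by \cite{SC}, and \eqref{eq} is invariant under the stated transformations. By Lemmas \ref{symA} and \ref{symB}, it suffices to compare two radial solutions $r^{-\gamma}v_1$ and $r^{-\gamma}v_2$. Write $m_i=m_{v_i}=n_{v_i}$. We claim that
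\begin{equation}\label{touch}
m_1(r_0)=m_2(r_0)\ \text{ for some }r_0>0\quad\Longrightarrow\quad v_1=v_2 .
\end{equation}
Define
$$
m=\min(m_1,m_2),\qquad M(r)=\exp\int_1^rm\,\frac{ds}s,\qquad v(r)=\int_r^\infty(s^{1-d}M)^{\frac1{p-1}}ds.
$$
For $r\ge1$ we have $|v'|\le C|v_1'|$. By \eqref{mb}, $m\ge a+\delta$ near $0$ for some $\delta>0$, so $r^d|v'|^p\le Cr^{p'\delta}$ there. Hence $v\in\cC$ and $m_v=m$.

Lemma \ref{comp} gives $n_v\le m_i$ for $i=1,2$, that is, $n_v\le m_v$. Lemma \ref{poho} then gives $n_v=m$. In particular $n_v(r_0)=n_{v_i}(r_0)$ for both $i$. By the strict part of Lemma \ref{comp}, $v_1$ and $v_2$ are both multiples of $v$. The two sides of \eqref{eq} have different degrees $p-1$ and $2q-1$, so $v_1=v_2$. This proves \eqref{touch}.

A dilation replaces $v_1$ by $t^av_1(t\,\cdot)$ and $m_1$ by $m_1(t\,\cdot)$. Both $m_1$ and $m_2$ take the value $a$, so \eqref{touch} applies after a dilation. This proves uniqueness.

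Finally, if $u$ minimizes \eqref{best}, so does $|u|$, which is therefore a positive multiple of some $U_{t,x_0}$. Then $u/|u|\in W^{1,p}_{loc}(\R^N\setminus\{x_0\})$ takes only the values $\pm1$, so it is constant.
\end{proof}

\section{Nondegeneracy}

Write $U=r^{-\gamma}V$, and let $w,\Phi,F,M,m$ be the quantities attached to $V$. A nontrivial dilation changes $V(0^+)$, so \eqref{touch} shows that $m$ is injective. Since $m>a$ near $0$ and $m$ takes the value $a$, it is \emph{strictly decreasing}. We also have
\begin{equation}\label{der}
\frac{rV''}{V'}=\frac{m-d+1}{p-1}\in L^\infty,\qquad r|V'|\le\frac{d-p}{p-1}V.
\end{equation}
The second bound follows from $V=\int_r^\infty(s^{1-d}M)^{1/(p-1)}ds$, because $M$ increases.

For the functions $\phi$ used to define $\cH$,
\begin{equation}\label{bdd}
D(U^{q-1}|\phi|,U^{q-1}|\phi|)\le\int wU^{q-2}\phi^2\le\int|\nabla U|^{p-2}|\nabla\phi|^2 .
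\end{equation}
The first inequality is Cauchy--Schwarz for the measure $I_\mu(x-y)U(x)^qU(y)^qdxdy$. The second follows by testing \eqref{eq} with $\phi^2/U$, as in \eqref{picone}. Thus $\cH$ embeds in $H^1_{loc}(\R^N\setminus\{0\})$ and $\cB$ is bounded on $\cH$. It is also nonnegative, since $I_\mu$ is positive definite.

We use $\cA$ as the scalar product of $\cH$ and define $\cK$ by $\cA(\cK\phi,\psi)=\cB(\phi,\psi)$. This operator is bounded, self-adjoint and nonnegative, and it commutes with $O(N)$. Equation \eqref{lin} reads $\cK\phi=\phi$.

For radial $\phi=r^{-\gamma}\varphi$, put $k=\varphi'/V'$. With the finite measure $d\nu=M|V'|\,dr$,
$$
\cA(\phi,\phi)=(p-1)|\mathbb S^{N-1}|\int k^2d\nu.
$$
The compactly supported $\phi$ with $k\in C_c(0,\infty)$ are dense in the radial subspace of $\cH$. We may therefore identify that subspace with $L^2(\nu)$, through
\begin{equation}\label{phi}
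\varphi(r)=\int_r^\infty k|V'|\,ds,\qquad|\varphi|\le\|k\|_{L^2(\nu)}(V/M)^{1/2}.
\end{equation}
The function $U$ corresponds to $k=1$, and \eqref{eq} gives $\cK1=\frac{2q-1}{p-1}>1$. By \eqref{der}, $-(p-1)Z$ corresponds to the bounded, strictly increasing function
$$
k_0=a-m .
$$
In particular $Z\in\cH$. In case (A) we have $|\nabla\partial_iU|\le C|U'|/r$ and $\int|U'|^p|x|^{-2}dx<\infty$. Radial cutoffs at $0$ and $\infty$ then show that $\partial_iU\in\cH$.

These functions also lie in $L^{p^*}$. So we may differentiate the weak equation for $U_{t,x_0}$ in the parameters, using compactly supported test functions that are constant near $0$ (zero near $0$ in case (B)). It follows that $Z$, and in case (A) each $\partial_iU$, solves \eqref{lin}. In particular $\cK k_0=k_0$.

The next lemma is the linear version of Lemma \ref{comp}.

\begin{lem}\label{lincomp}
If $k\in L^2(\nu)$ is nondecreasing and nonconstant, then $\cK k\in C^1(0,\infty)$ and $(\cK k)'>0$.
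\end{lem}

\begin{proof}
The function $h=\varphi/V$ is a weighted mean of $k$ over $(r,\infty)$, so it is nondecreasing. Since $-q(V^{q-1}\varphi)'dr=(k+(q-1)h)\,dF$,
$$
\Psi(r):=q\int_0^rs^{N-1-\alpha}I_\mu*(U^{q-1}\phi)\,ds=\int_0^\infty J(r,s)\big(k+(q-1)h\big)\,dF(s).
$$
Absolute convergence follows from Tonelli's theorem and \eqref{bdd}, applied with $|k|$ in place of $k$. Also $wU^{q-1}\phi\in L^1$ and $w\ge c(1+|x|)^{-\mu}$, so $I_\mu*(U^{q-1}\phi)$ is continuous away from $0$ and $\Psi\in C^1$. By Lemma \ref{TP}, $g=\Psi/\Phi$ is strictly increasing, and so is $G=g+(q-1)h$.

Testing the definition of $\cK$ with radial functions gives
$$
(p-1)\cK k=\frac\Theta M,\qquad\Theta(r)=\int_0^rV^{q-1}\big((q-1)h\Phi'+\Psi'\big)ds.
$$
Since $M'=V^{q-1}\Phi'$, we have $\Theta'=GM'+V^{q-1}\Phi g'\ge GM'$. Near $0$ we have $\Phi\le CM$, so $\Phi G\to0$ there by \eqref{phi}. Integration by parts now yields
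\begin{align*}
\Theta(r)&=V^{q-1}\Phi G+\int_0^r\Phi\big(|(V^{q-1})'|G-(q-1)V^{q-1}h'\big)ds\\
&<G(r)\Big(V^{q-1}\Phi+\int_0^r\Phi|(V^{q-1})'|\,ds\Big)=G(r)M(r).
\end{align*}
Therefore $\Theta'M-\Theta M'>0$.
\end{proof}

\begin{lem}\label{radial}
On $X=\{k\in L^2(\nu):\int k\,d\nu=0\}$ we have $\cK\le1$. The radial solutions of \eqref{lin} are the multiples of $Z$.
\end{lem}

\begin{proof}
The constant function is an eigenfunction of $\cK$ with eigenvalue larger than one. So $X$ is invariant and contains every radial solution of \eqref{lin}. Let $\Gamma$ be the closed cone of nondecreasing functions in $X$. Lemma \ref{lincomp} shows that $\cK\Gamma\subset\Gamma$, and that $k_0'$ is continuous and positive. For $k,l\in\Gamma$,
\begin{equation}\label{cheb}
2\nu((0,\infty))\,\langle k,l\rangle=\iint(k(r)-k(s))(l(r)-l(s))\,d\nu\,d\nu\ge0,
\end{equation}
and the inequality is strict if $k=k_0$ and $l\ne0$.

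Take $k\in X$ with $k'\in C_c(0,\infty)$; such functions are dense in $X$. For large $C$ we have $Ck_0\pm k\in\Gamma$, and hence $Ck_0\pm\cK^jk\in\Gamma$ for all $j$. Applying \eqref{cheb} to this pair gives $\|\cK^jk\|\le C\|k_0\|$. So the spectral measure of $k$ is supported in $[0,1]$, which proves $\cK\le1$ on $X$. Moreover $\cK^jk\to\Pi k$, where $\Pi$ is the orthogonal projection onto $\ker(\cK-1)$. Hence $Ck_0\pm\Pi k\in\Gamma$.

Choose $c$ so that $l=\Pi k-ck_0$ is orthogonal to $k_0$. Then $\cK l=l$, and $l$ is locally Lipschitz with $|l'|\le C'k_0'$. Write $l=l_1-l_2$ with bounded $l_1,l_2\in\Gamma$, where $l_1'=(l')_+$ and $l_2'=(l')_-$. Suppose $l\neq0$. Since $l\perp k_0$, \eqref{cheb} shows that both $l_1$ and $l_2$ are nonzero. Consider
$$
f=\cK l_1-l_1=\cK l_2-l_2 .
$$
At almost every point one of $l_1',l_2'$ vanishes, so $f'>0$ almost everywhere by Lemma \ref{lincomp}. Then $\langle f,k_0\rangle>0$ by \eqref{cheb}. But $\langle f,k_0\rangle=\langle l_1,\cK k_0-k_0\rangle=0$. This contradiction shows that $\Pi k\in\R k_0$. By density, the range of $\Pi$ is $\R k_0$.
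\end{proof}

\begin{lem}\label{odd}
Let $|e|=1$, and let $\phi\in\cH$ be odd under the reflection $x\mapsto\bar x$ in $e^\perp$. Then $\cA(\phi,\phi)\ge\cB(\phi,\phi)$. Equality forces $\phi\in\R\,\partial_eU$ in case {\rm(A)}, and $\phi=0$ in case {\rm(B)}.
\end{lem}

\begin{proof}
The odd function $\zeta=-\partial_eU$ is positive in $\Sigma=\{x\cdot e>0\}$. Differentiating \eqref{eq} gives, for odd $\psi\in C^1_c(\R^N\setminus e^\perp)$,
$$
\cA(\zeta,\psi)-\cB(\zeta,\psi)=2\kappa\int\frac{x\cdot e}{|x|^4}U\psi .
$$
In case (B) the origin contributes no extra term, because $I_\mu*(U^{q-1}\psi)=O(|x|)$ there and $|x|U^{q-1}|\zeta|\le CU^q\in L^1_{loc}$.

Suppose first that $\phi\in C^1_c(\R^N\setminus e^\perp)$. Put $\eta=\phi/\zeta$ and $f=U^{q-1}\zeta$, and take $\psi=\zeta\eta^2$. We obtain
\begin{align*}
\cA(\phi,\phi)-\cB(\phi,\phi)={}&2\int_\Sigma\Big(\zeta^2\mathbb A\nabla\eta\cdot\nabla\eta+2\kappa\frac{x\cdot e}{|x|^4}U\zeta\eta^2\Big)\\
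&+q\iint_{\Sigma\times\Sigma}\big(I_\mu(x-y)-I_\mu(x-\bar y)\big)f(x)f(y)(\eta(x)-\eta(y))^2 .
\end{align*}
The last term is nonnegative. Such $\phi$ are dense among the odd elements of $\cH$: an odd $C_c^1$ function that is constant near $0$ vanishes near $0$ and on $e^\perp$, so it can be cut off near $e^\perp$. By convergence in $H^1_{loc}(\Sigma)$, the left side dominates the first term on the right for every odd $\phi\in\cH$. If the left side vanishes, then $\eta$ is constant, and the constant is zero when $\kappa>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We have seen that the listed functions solve \eqref{lin}. Conversely, let $\cK\phi=\phi$. In case (A), subtract a combination of the $\partial_iU$ so that $\phi$ is orthogonal to all of them. For each $e$, the odd part of $\phi$ with respect to $e^\perp$ is again fixed by $\cK$, and in case (A) it is orthogonal to $\partial_eU$. By Lemma \ref{odd} it vanishes. So $\phi$ is radial, and Lemma \ref{radial} gives $\phi\in\R Z$.

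The spectral subspace of $\cK$ for $(1,\infty)$ is invariant under reflections, and by Lemma \ref{odd} it contains no nonzero odd function. It thus consists of radial functions, and by Lemma \ref{radial} it equals $\R U$. The Morse index is therefore one.
\end{proof}

\end{document}
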